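# Estimation of linear operators from scattered samples of a single response

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the identification of a linear operator from a few scattered, possibly corrupted, entries of its response to one white noise probe. These entries can be strongly dependent, and existing uniform bounds for general families of operators control only their total energy. We prove a uniform bound for all Lipschitz statistics, under the chaining condition that Krahmer, Mendelson and Rauhut use for the energy. It shows that choosing the operator after seeing the probe has, up to a small error, exactly the power of stopping a Brownian motion. We deduce a criterion for a class of operators to be identifiable despite a constant fraction of arbitrary outliers. For $s$-sparse operators in any dictionary of size $N$ meeting this criterion, a linear program attains the minimax rate from the optimal number $s\log(eN/s)$ of samples.

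*Keywords:* operator identification, matrix probing, scattered data, generic chaining, optimal stopping, outliers, minimax.

## 1 Introduction

Let $H\in\mathbb R^{n\times n}$ be a discretized integral operator, such as a space varying blur on $n$ pixels. To identify $H$ is to recover it from perturbed responses to known inputs.

Bigot, Escande and Weiss [2] obtain minimax rates for this problem when whole impulse responses are observed at scattered locations, each one separately from the others. They ask which operators can be treated, what role the sampling geometry plays, and how the reconstruction can be made robust. Another approach, going back to Kailath [11], uses a single probe. It has been developed for linear families of matrices [5] and for matrices that are sparse in a dictionary [17]. If the probe $g$ is a white noise, then $Hg$ superposes all the impulse responses with random weights.

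The difficulty with one probe is dependence. For a fixed $s$-sparse operator, an average over the entries of $Hg$ can deviate from its mean with probability $e^{-cn/s}$. A union bound over all such operators therefore stops near $s=\sqrt n$. Krahmer, Mendelson and Rauhut [13] removed this barrier for the energy $|Hg|^2$, for any family with a small chaining functional. The energy, however, says nothing about how the response is distributed among the pixels. That distribution is what matters when pixels are discarded, corrupted or quantized.

For independent samples the distribution is well understood; see for instance [1, 12]. For one probe, the closest results concern convolutions. Mendelson, Rauhut and Ward [15] obtain the optimal number of samples for $s\lesssim\sqrt{n/\log n}$, and lose logarithmic factors above this level. Dirksen, Jung and Rauhut [6] control $\|Hg\|_1$ from both sides in the same small range; see also [7]. For general families of operators, these works leave three questions:

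- Which empirical distributions can the entries of $Hg$ have, when $H$ is allowed to depend on $g$?
- Which classes of operators remain identifiable when a constant fraction of the samples is arbitrary?
- Are scattered samples of one response as informative as independent measurements?

The main result, Theorem 3.1, answers the first question and uses no algebraic structure. A uniform law of large numbers is false in general, and the correct statement is an optimal stopping bound, which is attained. The other two questions are then addressed in Theorems 3.4 and 3.5.

Section 2 describes the setting and Section 3 states the results. Section 4 gathers the tools, and Section 5 contains the proofs.

## 2 Problem setting

We write $|\cdot|$ for the Euclidean norm and for cardinality. The operator and Frobenius norms are $\|A\|$ and $\|A\|_F$, and $a_t$ is the $t$-th row of $A$. The letters $c,C$ denote positive absolute constants. Throughout, $g$ is a standard Gaussian vector, $Z$ a standard Gaussian variable and $W$ a standard Brownian motion.

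For a bounded set $\mathcal A\subset\mathbb R^{m\times n}$, Talagrand's functional in operator norm is
$$\gamma_2(\mathcal A)=\inf\ \sup_{A\in\mathcal A}\ \sum_{k\ge0}2^{k/2}\operatorname{diam}\mathcal P_k(A).$$
The infimum runs over nested partitions $\mathcal P_k$ of $\mathcal A$ with $|\mathcal P_0|=1$ and $|\mathcal P_k|\le 2^{2^k}$, and $\mathcal P_k(A)$ is the cell containing $A$. We use the normalized quantities
$$\gamma=\frac{\gamma_2(\mathcal A)}{\sqrt m},\qquad d=\sup_{A\in\mathcal A}\frac{\|A\|}{\sqrt m}.$$

### 2.1 The sampling model

Given a set of locations $Y\subset\{1,\dots,n\}$, we observe $g$ and
$$f_t=(Hg)_t+\epsilon_t,\qquad t\in Y. \tag{2.1}$$
We write $H_Y$ for the submatrix of rows indexed by $Y$, and set $\|H\|_Y=|Y|^{-1/2}\|H_Y\|_F$.

### 2.2 Spread operators

**Definition 2.1.** The *spread* of $A\in\mathbb R^{m\times n}$ is
$$\kappa(A)=\frac1m\sum_{t=1}^m\min(1,|a_t|^2).$$

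Under the normalization $\|A\|_F^2=m$, the spread is small exactly when almost all the energy of $A$ lies in few rows.

**Definition 2.2.** Let $B_1,\dots,B_N\in\mathbb R^{n\times n}$ and $1\le s\le N$. Set
$$H_z=\sum_j z_jB_j,\qquad T=\{z\in\mathbb R^N:\ |z|\le1,\ \|z\|_1\le4\sqrt s\}.$$
The dictionary is *$(s,\kappa)$-spread*, with $\kappa>0$, if the following conditions hold:

- $\|B_j\|\le1$ for all $j$;
- $\|H_z\|_F^2\le n|z|^2$ for all $z$;
- $\kappa(H_z)\ge\kappa$ for all unit vectors $z\in T$.

Here are two examples, valid for every $s$.

*Superposed warps.* Let the $B_j$ be permutation matrices with disjoint supports. Every row of $H_z$ has norm $|z|$, so $\kappa=1$. This is an idealized model of space varying camera shake [23]. The $B_j$ need not commute or form a group. Convolutions are a special case.

*Product-convolution expansions.* On a periodic grid, let $w_1,\dots,w_M$ be windows that are orthonormal for the uniform probability and bounded by $\sqrt2$. Let $B_{k,l}$ multiply by $w_l/\sqrt2$ and then translate by $k$. These are the expansions of [2] in the pixel basis. We have $\|H_z\|_F^2=n|z|^2/2$, and by Cauchy–Schwarz each squared row norm is at most $M|z|^2$. Hence $\kappa=1/(2M)$ is admissible.

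## 3 Main results

### 3.1 A uniform optional stopping inequality

Let $\Lambda\ge1$, and let $\varphi:\mathbb R\times[0,\infty)\to\mathbb R$ satisfy
$$|\varphi(z,\rho)-\varphi(z',\rho')|\le|z-z'|+\Lambda|\rho-\rho'|. \tag{3.1}$$
Define
$$V(\varphi)=\sup_\tau\ \mathbb E\,\varphi(W_\tau,\sqrt\tau),$$
where the supremum runs over bounded stopping times.

**Theorem 3.1.** *Let $\mathcal A\subset\mathbb R^{m\times n}$ satisfy $\|A\|_F\le\varrho\sqrt m$ for all $A\in\mathcal A$. Then*
$$\mathbb E\sup_{A\in\mathcal A}\frac1m\sum_{t=1}^m\varphi\big((Ag)_t,|a_t|\big)\ \le\ V(\varphi)+C\big(\sqrt{\Lambda\varrho\gamma}+\gamma\big).$$

For $\varrho=1$, the error is small under the same condition, $\gamma\ll1$, that governs the quadratic bound of [13]. There is no logarithmic loss. The value $V(\varphi)$ cannot be lowered.

**Theorem 3.2.** *Let $\varphi$ satisfy (3.1), let $\tau\le\varrho^2$ be a stopping time, and let $\varepsilon>0$. There is a finite family $\mathcal A$, with all row norms at most $\varrho$ and with $\gamma\le\varepsilon$, such that*
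$$\mathbb E\max_{A\in\mathcal A}\frac1m\sum_{t=1}^m\varphi\big((Ag)_t,|a_t|\big)\ \ge\ \mathbb E\,\varphi(W_\tau,\sqrt\tau)-\varepsilon.$$

For example, $\varphi(z,\rho)=|z|-\sqrt{2/\pi}\,\rho$ gives mean zero for every fixed matrix. Yet $V(\varphi)>0$, as a truncated exit time from $[-1,1]$ shows. So averages need not be uniformly close to their expectations, however small $\gamma$ is. Two useful statements do survive.

**Corollary 3.3.** *Assume that $\|A\|_F^2\le m$ on $\mathcal A$ and that $\gamma\le1$. Let $u>0$.*

*(a) With probability at least $1-2e^{-u^2/2}$, every $A\in\mathcal A$ satisfies*
$$\frac{\|Ag\|_1}m\ge\frac{\kappa(A)}{\sqrt6}-C\sqrt\gamma-ud,\qquad \frac{|Ag|}{\sqrt m}\le C+ud.$$

*(b) Assume that all rows have norm one, and let $\psi$ be $1$-Lipschitz. With probability at least $1-2e^{-u^2/2}$, every $A\in\mathcal A$ satisfies*
$$\Big|\frac1m\sum_t\psi((Ag)_t)-\mathbb E\psi(Z)\Big|\le C\gamma^{1/3}+ud.$$

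With $\psi=|\cdot|$, part (b) gives, for any such family, the $\ell_1/\ell_2$ isometry on which one-bit recovery rests [6].

### 3.2 Arbitrary classes and arbitrary geometry

Fix a set $Y$ with $|Y|=m$, a compact class $\mathcal H$ of operators and an accuracy $r\ge0$. Consider the least absolute deviations estimator
$$\hat H\in\operatorname*{argmin}_{H'\in\mathcal H}\ \sum_{t\in Y}|f_t-(H'g)_t|.$$
Let $\mathcal A$ be the set of normalized differences $(H-H')_Y/\|H-H'\|_Y$, where $H,H'\in\mathcal H$ and $\|H-H'\|_Y>r$. Assume that $\kappa=\inf_{A\in\mathcal A}\kappa(A)$ is positive.

**Theorem 3.4.** *Suppose that $\gamma\le c\kappa^2$. With probability at least $1-2\exp(-c\kappa^2/d^2)$, the following holds for every $H\in\mathcal H$, every perturbation $\epsilon$, and every set $O\subset Y$ with $|O|\le c\kappa^2m$:*
$$\|\hat H-H\|_Y\le\max\Big\{r,\ \frac8\kappa\cdot\frac1m\sum_{t\in Y\setminus O}|\epsilon_t|\Big\}.$$

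The perturbation is unrestricted on $O$, and may depend on $g$. Since $\mathcal A$ is symmetric, $d\le\gamma$.

The spread condition is necessary. Let $A$ be the normalized difference of $H$ and $H'$, and write $D=\|H-H'\|_Y$ and $\kappa_0=\kappa(A)$. The set $O=\{t:|a_t|>1\}$ has at most $\kappa_0m$ elements. The perturbation $\epsilon=(H'-H)g$ turns the response of $H$ into the exact response of $H'$, and by Cauchy–Schwarz
$$\mathbb E\,\frac1m\sum_{t\in Y\setminus O}|\epsilon_t|\le D\sqrt{\kappa_0}.$$
Consider any estimator that is exact on clean data. In the presence of a fraction $\kappa_0$ of outliers, it must amplify the remaining noise by at least $1/(2\sqrt{\kappa_0})$, with probability at least $1/2$.

Thus, for classes with small $\gamma$, stability under a constant fraction of outliers is equivalent to a lower bound on the spread.

### 3.3 Convergence rates for sparse operators

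Now let $H=H_x$, where $x$ has at most $s$ nonzero entries. Each location belongs to $Y$ independently with probability $m/n$. The perturbation is
$$\epsilon_t=\sigma\xi_t+e_t,\qquad \sigma\ge0.$$
The $\xi_t$ are i.i.d. and symmetric, with a density at least $1/8$ on $[-1,1]$. No moment is assumed, so Cauchy noise is allowed. The objects $g$, $Y$ and $\xi$ are independent. The vector $e$ is arbitrary, with at most $\alpha m$ nonzero entries in $Y$.

The estimator is the penalized least absolute deviations linear program [12, 22]:
$$\hat x\in\operatorname*{argmin}_{z\in\mathbb R^N}F(z),\qquad F(z)=\frac1m\sum_{t\in Y}|f_t-(H_zg)_t|+\lambda\|z\|_1.$$
For $0<p<1$, put
$$L=\log(2nN),\qquad \delta=\sqrt{\frac{s\log(eN/(sp))}m}.$$

**Theorem 3.5.** *Let the dictionary be $(s,\kappa)$-spread, and assume that*
$$n\ge C\kappa^{-4}s\big(L^4+\log(1/p)\big),\qquad \delta+\sqrt\alpha\le c\kappa^2.$$
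*Set $\lambda=C_0(\delta+\sqrt\alpha)/\sqrt s$, for a suitable absolute constant $C_0$. With probability at least $1-p$, simultaneously for all such $x$ and $e$,*
$$\frac{\|H_{\hat x}-H_x\|_F}{\sqrt n}\le|\hat x-x|\le C\kappa^{-2}\,\sigma\,(\delta+\sqrt\alpha).$$
*In particular, recovery is exact when $\sigma=0$.*

For fixed $\kappa$ and $p$, the theorem is optimal in two respects.

- It needs only $m\asymp s\log(eN/s)$ samples. Exact $\ell_1$ recovery requires this order for any linear measurements [8].
- The term $\sigma\delta$ is the minimax rate for $x$. For Gaussian $\xi$ and $e=0$, the Kullback–Leibler divergence between the data generated by $x$ and by $0$ is at most $m|x|^2/(2\sigma^2)$. The usual Fano argument on a sparse packing [18] gives the lower bound $c\sigma\sqrt{s\log(N/s)/m}$ for $s\le N/8$.

The extra logarithms affect only the length $n$ of the probe, and not the number of recorded samples.

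**Remark 3.6.** The exponent $1/2$ in Theorem 3.1, the powers of $\kappa$ and the term $\sqrt\alpha$ are not claimed to be optimal. The proofs use the rotation invariance of the Gaussian probe. The full time-frequency dictionary contains sparse operators concentrated on few rows, so its spread is not bounded below uniformly in $s$.

## 4 Probabilistic tools

### 4.1 Standard results

**(T1) Gaussian concentration.** If $G$ is $\ell$-Lipschitz, then $\mathbb P(G(g)>\mathbb EG(g)+\ell u)\le e^{-u^2/2}$.

**(T2) Suprema of norms** [13, Theorem 3.1]. Let $\mathcal E$ be a bounded set of matrices. Let $\mathcal T_k$ be sets of matrices with $|\mathcal T_0|=1$ and $|\mathcal T_k|\le2^{2^k}$. Then
$$\mathbb E\sup_{E\in\mathcal E}|Eg|\le C\Big(\sup_{E\in\mathcal E}\|E\|_F+\sup_{E\in\mathcal E}\sum_{k\ge0}2^{k/2}\operatorname{dist}(E,\mathcal T_k)\Big),$$
with distances in operator norm. In [13] the $\mathcal T_k$ are subsets of $\mathcal E$. Replacing their elements by nearest points of $\mathcal E$ costs a factor 2. In particular, the last supremum may be replaced by $\gamma_2(\mathcal E)$.

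**(T3) Dudley's bound** [20]. If $\mathcal N(u)$ is the covering number of $\mathcal A$ in operator norm, then $\gamma_2(\mathcal A)\le C\int_0^\infty\sqrt{\log\mathcal N(u)}\,du$.

**(T4) Symmetrization and contraction** [14, Lemma 6.3 and Theorem 4.12]. Let $\omega_t$ be independent random signs. In $L^q$, $q\ge1$, the supremum of the absolute value of a centered sum of independent terms is at most twice that of the sum with signs $\omega_t$. If the $\psi_t$ are $1$-Lipschitz and vanish at zero, then
$$\Big\|\sup_{y\in S}\Big|\sum_t\omega_t\psi_t(y_t)\Big|\Big\|_{L^q}\le2\Big\|\sup_{y\in S}\Big|\sum_t\omega_ty_t\Big|\Big\|_{L^q}.$$

**(T5) Matrix Khintchine inequality** [21]. If $M_1,\dots,M_k\in\mathbb R^{n\times n}$ have norm at most one, then $\mathbb E\|\sum_i\omega_iM_i\|\le C\sqrt{k\log(2n)}$.

**(T6) Davis's inequality** [19, Chapter IV]. A continuous martingale $M$ started at zero satisfies $\mathbb E\sup_t|M_t|\le C\,\mathbb E\langle M\rangle_\infty^{1/2}$.

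### 4.2 Application to our problem

**Lemma 4.1.** *Let $\varphi$ satisfy (3.1), with $V(\varphi)<\infty$. There is a function $U:\mathbb R\times[0,\infty)\to\mathbb R$, $1$-Lipschitz in its first variable, such that*
$$U(0,0)=V(\varphi),\qquad U(z,v)\ge\varphi(z,\sqrt v),\qquad \mathbb E\,U(z+\sqrt h\,Z,\,v+h)\le U(z,v)\quad(h\ge0).$$

*Proof.* Take the value function $U(z,v)=\sup_\tau\mathbb E\varphi(z+W_\tau,\sqrt{v+\tau})$. It is at most $V(\varphi)+|z|+\Lambda\sqrt v$. Only the last property needs an argument.

Partition $[-R,R]$ into finitely many intervals of length at most $\varepsilon$. For one point $z'$ in each interval, choose a bounded stopping time that is $\varepsilon$-optimal for $U(z',v+h)$. Run $z+W$ until time $h$. Then apply the rule attached to the interval reached, or stop at once if $|z+W_h|>R$.

This defines a bounded stopping time. Its conditional payoff is at least $U(z+W_h,v+h)-3\varepsilon$ when $|z+W_h|\le R$. Let $R\to\infty$ and $\varepsilon\to0$. ∎

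**Lemma 4.2.** *If $\|B_j\|\le1$ for all $j$, the family $\{H_z:z\in T\}$ satisfies $d\le4\sqrt{s/n}$ and $\gamma\le CL^2\sqrt{s/n}$.*

*Proof.* The first bound follows from $\|H_z\|\le\|z\|_1$.

For the second we use Maurey's method. Each $H_z$ is the mean of a random matrix with values in $\{0,\pm4\sqrt sB_j\}$. By symmetrization and (T5), some average of $k$ such values lies within $C\sqrt{s\log(2n)/k}$ of $H_z$. There are at most $(2N+1)^k$ averages, so $\log\mathcal N(u)\le CsL^2/u^2$ for $u\le4\sqrt s$.

A volume comparison also gives $\log\mathcal N(u)\le N\log(1+8\sqrt s/u)$. In (T3), use this bound for $u\le N^{-1/2}$ and the previous one for $N^{-1/2}\le u\le4\sqrt s$. ∎

**Lemma 4.3.** *Assume that $\|B_j\|\le1$ and $\delta\le1$, and let $Y$ be as in Section 3.3. Let $\psi_t$ be i.i.d. random $1$-Lipschitz functions vanishing at zero, independent of $(g,Y)$, with mean $\bar\psi$. With probability at least $1-p$,*
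$$\sup_{z\in T}\Big|\frac1m\sum_{t\in Y}\psi_t((H_zg)_t)-\frac1n\sum_{t=1}^n\bar\psi((H_zg)_t)\Big|\le C\delta.$$

*Proof.* Let $q=\max(1,\log(1/p))$, so that $q\le m$. Given $g$, the expression inside the supremum is a centered sum of independent terms. By (T4), the $L^q$ norm of the supremum is at most $4\|S\|_{L^q}/m$, where
$$S=\sup_{z\in T}\langle z,w\rangle,\qquad w_j=\sum_{t\in Y}\omega_t(B_jg)_t.$$

Now condition on $Y$ and $\omega$, and put $v=|Y|$. Each $w_j$ is a centered Gaussian variable of variance at most $v$, because $\|B_j\|\le1$. For $\theta=\sqrt{2v\log(eN/s)}$ we have
$$S\le4\sqrt s\,\theta+\Big(\sum_j(|w_j|-\theta)_+^2\Big)^{1/2},\qquad \mathbb E(|w_j|-\theta)_+^2\le\frac{4vs}{eN}.$$
So the conditional mean of $S$ is at most $C\sqrt{vs\log(eN/s)}$.

Moreover, $S$ is a nonnegative $4\sqrt{sv}$-Lipschitz function of $g$. By (T1), its conditional $L^q$ norm is at most $C\sqrt{vs(\log(eN/s)+q)}$. The binomial variable $v$ satisfies $\|v\|_{L^q}\le C(m+q)\le Cm$. Hence $\|S\|_{L^q}\le Cm\delta$, and Markov's inequality concludes. ∎

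## 5 Proofs of the main results

### 5.1 Proof of Theorem 3.1

The proof chains the matrix and reveals the probe at the same time. A direction of the probe is revealed as soon as the current cell determines the action of $A$ on it, up to a small relative error. The response then becomes a Gaussian martingale, and each increment depends on only one cell.

Splitting by magnitude is reminiscent of the level set decompositions of [3, 9]. Controlling a martingale through a function such as $U$ is Burkholder's method [4]. Stochastic control also describes the projections of independent Gaussian data that algorithms can find [10, 16]. The supremum considered here has no algorithmic restriction.

We may assume that $V(\varphi)<\infty$. By separability and monotone convergence, we may also assume that $\mathcal A$ is finite. Choose nested partitions as in Section 2, with $\mathcal P_K$ made of singletons, such that
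$$\sum_k2^{k/2}\varepsilon_k\le2\gamma\sqrt m\quad\text{for every }A,\qquad\text{where }\varepsilon_k=\operatorname{diam}\mathcal P_k(A).$$
Pick one matrix in each cell, and let $A_k$ be the one picked in $\mathcal P_k(A)$. Thus $A_K=A$ and $\varepsilon_K=0$. Fix $0<\eta\le1/2$.

**Step 1: construction of the projectors.** Set $\Pi_{-1}=0$. For $k=0,\dots,K$, let $Q_k$ be the orthogonal projector onto the span of the right singular vectors of $A_k(I-\Pi_{k-1})$ whose singular values are strictly larger than $\varepsilon_k/\eta$. Set $\Pi_k=\Pi_{k-1}+Q_k$.

The $Q_k$ are mutually orthogonal. The objects $A_j,Q_j,\varepsilon_j$ with $j\le k$ depend on $A$ only through the cell $\mathcal P_k(A)$. By construction,
$$\|A_k(I-\Pi_k)\|\le\frac{\varepsilon_k}\eta,\qquad |A_ky|\ge\frac{\varepsilon_k}\eta|y|\quad\text{for }y\in\operatorname{ran}Q_k. \tag{5.1}$$
In particular $A=A\Pi_K$. For $k\ge1$ we also have
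$$\|A_kQ_k\|\le\|A_k-A_{k-1}\|+\|A_{k-1}(I-\Pi_{k-1})\|\le\frac{2\varepsilon_{k-1}}\eta. \tag{5.2}$$
Define
$$\tilde A=\sum_{k=0}^KA_kQ_k,\qquad E_A=A-\tilde A=\sum_{k=0}^K(A-A_k)Q_k.$$

**Step 2: control of the approximation error.** For $y\in\operatorname{ran}Q_k$, (5.1) gives
$$|(A-A_k)y|\le\varepsilon_k|y|\le\eta|A_ky|.$$
Hence $|Ay|\ge(1-\eta)|A_ky|$, and so $|(A-A_k)y|\le2\eta|Ay|$. Summing the squares over orthonormal bases of the ranges of the $Q_k$ gives
$$\|E_A\|_F\le2\eta\|A\|_F\le2\eta\varrho\sqrt m. \tag{5.3}$$

Next, write $A-A_k=\sum_{l=k}^{K-1}(A_{l+1}-A_l)$ and exchange the two sums:
$$E_A=\sum_{l=0}^{K-1}(A_{l+1}-A_l)\Pi_l.$$
The partial sum over $l<k$ depends only on $\mathcal P_k(A)$. As $A$ varies, these partial sums form a set $\mathcal T_k$ with $|\mathcal T_k|\le|\mathcal P_k|$, and $\operatorname{dist}(E_A,\mathcal T_k)\le\sum_{l\ge k}\varepsilon_l$. Since
$$\sum_k2^{k/2}\sum_{l\ge k}\varepsilon_l\le C\sum_l2^{l/2}\varepsilon_l\le C\gamma\sqrt m,$$
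(T2) and (5.3) yield
$$\mathbb E\max_A|E_Ag|\le C(\eta\varrho+\gamma)\sqrt m. \tag{5.4}$$

**Step 3: control of the martingale.** Let $U$ be given by Lemma 4.1. Put
$$z^k=\sum_{j\le k}A_jQ_jg,\qquad v_t^k=\sum_{j\le k}|\operatorname{row}_t(A_jQ_j)|^2,$$
with $z^{-1}=v^{-1}=0$. Then $z^K=\tilde Ag$. By orthogonality of the $Q_j$, we also have $v_t^K=|\tilde a_t|^2$. Define
$$X_k=\sum_{t=1}^m\Big[U(z_t^k,v_t^k)-U(z_t^{k-1},v_t^{k-1})\Big].$$
The variable $X_k$ depends on $A$ only through $\mathcal P_k(A)$.

Fix a cell of $\mathcal P_k$, so that all the matrices involved are deterministic. Condition on $\Pi_{k-1}g$. This fixes $z^{k-1}$, while $Q_kg$ remains a standard Gaussian vector on $\operatorname{ran}Q_k$. The increment $z_t^k-z_t^{k-1}$ is centered Gaussian with variance $v_t^k-v_t^{k-1}$. By Lemma 4.1, the conditional mean of $X_k$ is at most zero. No independence between the coordinates is needed for this.

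As a function of $Q_kg$, the variable $X_k$ is $\sqrt m\|A_kQ_k\|$-Lipschitz. For $k\ge1$, (T1) and (5.2) therefore give
$$\mathbb P\Big(X_k>u\,2^{k/2}\,\frac{2\sqrt m\,\varepsilon_{k-1}}\eta\Big)\le\exp(-u^22^{k-1}).$$
For $u\ge2$, the sum of these probabilities over all cells and all $k\ge1$ is at most
$$\sum_{k\ge1}2^{2^k}\exp(-u^22^{k-1})\le2e^{-u^2/2}.$$
Outside an event of this probability, $\sum_{k\ge1}X_k\le Cum\gamma/\eta$ for every $A$.

The variable $X_0$ does not depend on $A$, and $\mathbb EX_0\le0$. Integrating the tail bound and telescoping, we obtain
$$\mathbb E\max_A\frac1m\sum_tU\big((\tilde Ag)_t,|\tilde a_t|^2\big)\le V(\varphi)+\frac{C\gamma}\eta. \tag{5.5}$$

**Step 4: conclusion.** By (3.1), Cauchy–Schwarz and the inequality $\varphi(z,\sqrt v)\le U(z,v)$,
$$\frac1m\sum_t\varphi\big((Ag)_t,|a_t|\big)\le\frac1m\sum_tU\big((\tilde Ag)_t,|\tilde a_t|^2\big)+\frac{|E_Ag|}{\sqrt m}+\Lambda\frac{\|E_A\|_F}{\sqrt m}.$$
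By (5.3), (5.4) and (5.5), the expected maximum is at most
$$V(\varphi)+C\Big(\frac\gamma\eta+\Lambda\varrho\eta\Big).$$
Choose $\eta=\min\{1/2,\sqrt{\gamma/(\Lambda\varrho)}\}$, or let $\eta\to0$ if $\gamma=0$. ∎

### 5.2 Proof of Theorem 3.2

Let $h=\varrho^2/J$, with $J$ an integer. Rounding $\tau$ up to a multiple of $h$ changes its payoff by at most $(1+\Lambda)\sqrt h$. Take $J$ large enough that this is at most $\varepsilon$. By backward induction, the optimal stopping problem on $\{0,h,\dots,Jh\}$ is solved by a rule that uses only the grid increments of $W$. Let $\tau'$ be this rule. Its payoff is at least $\mathbb E\varphi(W_\tau,\sqrt\tau)-\varepsilon$.

**The family.** Consider a rooted $M$-ary tree of depth $J$, with $M\ge4$. Rows are indexed by its $m=M^J$ leaves, and columns by the vertices other than the root. Mark each internal vertex either "continue" or "stop". Call a non-root vertex *active* if all its proper ancestors, including the root, are marked "continue".

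Associate with the marking the matrix whose entry $(t,\nu)$ is $\sqrt h$ if $\nu$ is active and lies on the path to $t$, and is zero otherwise. Let $\mathcal A$ consist of these matrices. All their row norms are at most $\varrho$.

**The payoff.** Given $g$, mark each vertex by applying the rule $\tau'$ to the increments $\sqrt h\,g_\nu$ along the path leading to it. For the resulting matrix, each pair $((Ag)_t,|a_t|)$ has the law of $(W_{\tau'},\sqrt{\tau'})$. This proves the lower bound.

**The complexity.** Two markings that agree at depths less than $l$ give matrices that agree in the columns of depth at most $l$. The columns at depth $j$ have disjoint supports and norms at most $\sqrt{hM^{J-j}}$. So the two matrices are within distance
$$u_l=2\sqrt h\,M^{(J-l-1)/2}$$
of each other, and they coincide if $l=J$. There are at most $2M^{l-1}$ vertices of depth less than $l$. By (T3),
$$\gamma_2(\mathcal A)\le C\sum_{l=1}^Ju_{l-1}M^{(l-1)/2}\le CJ\sqrt h\,M^{(J-1)/2}.$$
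Hence $\gamma\le CJ\sqrt{h/M}$, which is at most $\varepsilon$ for $M$ large. ∎

### 5.3 Proof of Corollary 3.3

**(a)** Let $\tau$ be a bounded stopping time, and put $\tau'=\min(\tau,1)$. On $\{t<\tau'\}$ we have $W_t=\mathbb E[W_{\tau'}\mid\mathcal F_t]$. By Itô's formula and Jensen's inequality,
$$\mathbb EW_{\tau'}^4=6\,\mathbb E\int_0^{\tau'}W_t^2\,dt\le6\,\mathbb E[\tau'W_{\tau'}^2]\le6\,\mathbb E\tau'.$$
Hölder's inequality gives
$$\mathbb E\tau'=\mathbb EW_{\tau'}^2\le(\mathbb E|W_{\tau'}|)^{2/3}(6\,\mathbb E\tau')^{1/3}.$$
Therefore $\mathbb E|W_\tau|\ge\mathbb E|W_{\tau'}|\ge\mathbb E\tau'/\sqrt6$.

It follows that $\varphi(z,\rho)=\min(\rho^2,1)/\sqrt6-|z|$ has $V(\varphi)\le0$. It satisfies (3.1) with $\Lambda=1$, so Theorem 3.1 gives
$$\mathbb E\sup_A\Big(\frac{\kappa(A)}{\sqrt6}-\frac{\|Ag\|_1}m\Big)\le C\sqrt\gamma.$$
By (T2), we also have $\mathbb E\sup_A|Ag|/\sqrt m\le C$. Both suprema are $d$-Lipschitz functions of $g$, and (T1) concludes.

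**(b)** Take $\varphi(z,\rho)=\psi(z)-\Lambda|\rho-1|$. For a bounded stopping time $\tau$, put $y=|\sqrt\tau-1|$. The martingale $W_{t\wedge\tau}-W_{t\wedge1}$ has total quadratic variation $|\tau-1|\le y(y+2)$. By (T6), for some absolute $C_1\ge1$ and all $\Lambda\ge2C_1$,
$$\mathbb E|W_\tau-W_1|\le C_1\mathbb E\big(y+\sqrt{2y}\big)\le\Lambda\,\mathbb Ey+\frac{C_1^2}\Lambda.$$
Hence $V(\varphi)\le\mathbb E\psi(Z)+C_1^2/\Lambda$. Apply Theorem 3.1 with $\Lambda=2C_1\gamma^{-1/3}$ (or let $\Lambda\to\infty$ if $\gamma=0$), and then (T1). Repeat the argument for $-\psi$. ∎

### 5.4 Proof of Theorem 3.4

Apply Corollary 3.3(a) with $u$ a small multiple of $\kappa/d$. With the stated probability, every $A\in\mathcal A$ satisfies $\|Ag\|_1\ge\kappa m/3$ and $|Ag|\le C\sqrt m$. For $|O|\le c\kappa^2m$, Cauchy–Schwarz then gives
$$\sum_{t\in O}|(Ag)_t|\le\frac{\kappa m}{24}.$$

Suppose that $D=\|\hat H-H\|_Y>r$, and write $(\hat H-H)_Y=DA$ with $A\in\mathcal A$. The difference $|\epsilon_t-D(Ag)_t|-|\epsilon_t|$ is at least $-D|(Ag)_t|$ on $O$. It is at least $D|(Ag)_t|-2|\epsilon_t|$ elsewhere. By optimality of $\hat H$, these differences have a nonpositive sum, so
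$$0\ge Dm\Big(\frac\kappa3-\frac\kappa{12}\Big)-2\sum_{t\in Y\setminus O}|\epsilon_t|.$$
This is the claimed bound. ∎

### 5.5 Proof of Theorem 3.5

Put $\Delta=\delta+\sqrt\alpha$ and $\rho=300\,C_0\Delta/\kappa^2$. The absolute constant $C_0$ is fixed below, independently of $\rho$. The constant $c$ in the theorem is then chosen so that $\rho\le1$.

If $\sigma>0$, set
$$r=\rho\sigma,\qquad \psi_t(y)=\frac{|\xi_t-\rho y|-|\xi_t|}\rho.$$
If $\sigma=0$, take any $r>0$ and set $\psi_t(y)=|y|$. In both cases, $\psi_t$ is $1$-Lipschitz and vanishes at zero.

By symmetry of $\xi_t$ and the lower bound on its density,
$$\mathbb E\big(|\xi_t-y|-|\xi_t|\big)=\int_0^{|y|}\mathbb P(|\xi_t|\le u)\,du\ge\tfrac18\min(y^2,|y|).$$
So in both cases the mean of $\psi_t$ satisfies
$$\bar\psi(y)\ge\frac\rho8\min(y^2,|y|)\ge0. \tag{5.6}$$

**The good event.** For $z\in T$, write $y=H_zg$. By Lemma 4.2, Corollary 3.3(a) and the assumption on $n$, the following bounds hold with probability at least $1-p/2$:
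$$|y|^2\le Cn\quad\text{for all }z\in T,\qquad \|y\|_1\ge\frac{\kappa n}3\quad\text{for all unit }z\in T. \tag{5.7}$$

Apply Lemma 4.3, with $p/4$ in place of $p$, to the functions $\psi_t$. If $\alpha>0$, apply it also to $(|\cdot|-R)_+$ with $R=\alpha^{-1/2}$. Replacing $p$ by $p/4$ changes $\delta$ only by an absolute factor. We work on the intersection of these events, which has probability at least $1-p$ and does not depend on $x$ or $e$.

We have $(|y_t|-R)_+\le y_t^2/(4R)$. Hence, for every $O\subset Y$ with $|O|\le\alpha m$,
$$\frac1m\sum_{t\in O}|y_t|\le R\alpha+\frac{|y|^2}{4Rn}+C\delta\le C\Delta.$$
When $\alpha=0$, the set $O$ is empty and the last bound is trivial. We can therefore fix an absolute $C_0$ such that, for all $z\in T$ and all such $O$,
$$\frac1m\sum_{t\in Y}\psi_t(y_t)-\frac2m\sum_{t\in O}|y_t|\ge\frac1n\sum_{t=1}^n\bar\psi(y_t)-C_0\Delta. \tag{5.8}$$

**Localization.** Suppose that $\hat x-x\notin rT$. By convexity of $F$, there is a point $z$ on the boundary of $T$ such that $F(x+rz)\le F(x)$.

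Let $O$ be the support of $e$ in $Y$. For $t\in Y\setminus O$, the $t$-th absolute residual changes by exactly $r\psi_t(y_t)$ when $x$ is replaced by $x+rz$. For $t\in O$, it changes by at least
$$-r|y_t|\ge r\psi_t(y_t)-2r|y_t|.$$
Since $x$ is $s$-sparse,
$$\|x+rz\|_1-\|x\|_1\ge r\big(\|z\|_1-2\sqrt s\,|z|\big).$$
Combining these bounds with (5.8) and the value of $\lambda$, we get
$$0\ge\frac1n\sum_t\bar\psi(y_t)-C_0\Delta+C_0\Delta\Big(\frac{\|z\|_1}{\sqrt s}-2|z|\Big). \tag{5.9}$$

There are two cases.

*Case 1: $\|z\|_1=4\sqrt s$.* By (5.6), the right-hand side of (5.9) is at least $C_0\Delta>0$. This is a contradiction.

*Case 2: $|z|=1$.* Put $\beta=\kappa/3$. We have $\min(y_t^2,|y_t|)\ge\beta|y_t|-\beta^2/4$, so (5.6) and (5.7) give
$$\frac1n\sum_t\bar\psi(y_t)\ge\frac\rho8\cdot\frac{3\beta^2}4=\frac{\rho\kappa^2}{96}>3C_0\Delta.$$
This again contradicts (5.9).

Hence $\hat x-x\in rT$, and $|\hat x-x|\le r$. For $\sigma>0$ this is the stated bound. For $\sigma=0$, the good event does not depend on $r$, so letting $r\to0$ gives $\hat x=x$. The bound in Frobenius norm follows from Definition 2.2. ∎
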